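\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A priori estimates without iteration]{A priori estimates without iteration for elliptic and parabolic problems over irregular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the a priori estimates of Lancia and V\'elez-Santiago for elliptic and parabolic problems with local or nonlocal Neumann, Robin, and Wentzell conditions on extension domains. The coefficients, the data, and the error caused by localizing in time are collected in a single measure. With respect to this measure, the truncations of a solution satisfy one scalar differential inequality. The proof needs no iteration, no restriction to short times, and no semigroup theory. We also show by examples that two hypotheses of the original parabolic theorem have to be read in the form in which its proof uses them.
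\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The purpose of this paper is to simplify the proof of the main results of Lancia and V\'elez-Santiago \cite[Theorems 2, 6, 7, and 8]{LV}. Let $\Omega\subseteq\R^N$, $N\geq2$, be a bounded extension domain whose boundary $\Gamma$ carries an upper $d$-Ahlfors measure $\mu$, with $N-2<d<N$, and put $r_d:=d+2-N$. Consider the formal operators
\begin{align*}
\mathcal{A}u&:=-\operatorname{div}(\alpha\nabla u+\hat a u)+\check a\cdot\nabla u+\lambda u+\mathcal{J}_\Omega u,\\
\mathcal{B}u&:=(\alpha\nabla u+\hat a u)\cdot\mathbf{n}_\mu+\mathcal{L}_\mu u+\beta u+\Theta_\Gamma u .
\end{align*}
Here $\mathbf{n}_\mu$ is the generalized outer normal, $\mathcal{L}_\mu$ is a Wentzell operator (possibly zero), and $\mathcal{J}_\Omega$, $\Theta_\Gamma$ are nonlocal. The matrix $\alpha$ need not be symmetric, and the lower-order coefficients need not be bounded. Precise hypotheses are listed in subsection \ref{sub24}.

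The first problem is the elliptic one,
\begin{equation}\label{EP}
\mathcal{A}u=f\ \text{ in }\Omega,\qquad \mathcal{B}u=g\ \text{ on }\Gamma .
\end{equation}
If $p>N/2$ and $q>d/r_d$, its weak solutions satisfy
\[
\|u\|_{\infty,\Omega}+\|u\|_{\infty,\Gamma}\leq C\left(\|f\|_{p,\Omega}+\|g\|_{q,\Gamma}+\|u\|_{2,\Omega}\right),
\]
and for smaller $p$ or $q$ there are estimates with finite exponents (Theorem \ref{thmE}). The second problem is the parabolic one,
\begin{equation}\label{PP}
u_t+\mathcal{A}u=f\ \text{ in }(0,T)\times\Omega,\qquad \mathcal{B}u=g\ \text{ on }(0,T)\times\Gamma,\qquad u(0)=u_0 .
\end{equation}
Let $\kappa_1,\kappa_2\in[2,\infty]$ and $p,q\in(1,\infty]$ satisfy
\begin{equation}\label{exp}
\frac{2}{\kappa_1}+\frac{N}{p}<2\qquad\text{and}\qquad\frac{2}{\kappa_2}+\frac{d}{q}<r_d ,
\end{equation}
and write
\begin{equation}\label{data}
\mathfrak{D}:=\|f\|_{L^{\kappa_1}(0,T;L^p(\Omega))}+\|g\|_{L^{\kappa_2}(0,T;L^q_\mu(\Gamma))}.
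\end{equation}
Theorem \ref{thmP} states that, almost everywhere in the interior and on the boundary,
\[
|u|\leq C\left(\|u_0\|_{\infty,\Omega}+\mathfrak{D}\right)\qquad\text{and}\qquad
t^N|u|\leq C\left(\|u\|_{L^2(0,T;L^2(\Omega))}+\mathfrak{D}\right).
\]

Two of our parabolic hypotheses differ from those printed in \cite{LV}, because the printed statement is false in both places. First, the condition on $g$ is printed there as
\begin{equation}\label{printed}
\frac{1}{\kappa_2}+\frac{d}{2qr_d}<\frac12,\qquad\text{that is,}\qquad \frac{2r_d}{\kappa_2}+\frac dq<r_d .
\end{equation}
For $d\geq N-1$ this implies the second inequality in \eqref{exp}. For $d<N-1$, unbounded solutions occur as soon as that inequality fails (Example \ref{ex1}). Second, a certain trace embedding attached to the Wentzell term is required in \cite{LV} only to be compact, which also allows unbounded solutions (Example \ref{ex2}). In both places we assume no more than what the proof in \cite{LV} uses.

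As for earlier work, estimates by truncation go back to De Giorgi and Stampacchia \cite{St}, and Daners \cite{Da} treated elliptic Robin problems on arbitrary domains. On Lipschitz domains the parabolic estimates are due to Nittka \cite[Proposition 3.1 and Theorem 3.2]{Ni}, who adapted the method of \cite{LSU}; the proof in \cite{LV} follows his. In that method every coefficient and every datum produces its own mixed norm of the level sets. These norms enter a coupled recursion for two sequences, along increasing levels and shrinking time intervals. The estimate is obtained for classical solutions and short times, and is then extended by approximation and covering. Bounded initial values are handled separately, through an $L^\infty$-bound for the semigroup.

Our proof avoids all of these steps. We build one measure $\nu$ on $(0,T)\times\overline\Omega$ for which the energy inequality for $U=u$, and also for $U=(t/T)^Nu$, implies
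\begin{equation}\label{key}
\|(U-k)^+\|_{L^r(\nu)}^2\leq C\int_{\{U\geq k\}}U^2\,d\nu\qquad\text{for all }k\geq1,
\end{equation}
with some $r>2$. Mixed norms occur only in the H\"older estimate that embeds the energy space into $L^r(\nu)$. The weight $(t/T)^N$ replaces the shrinking time intervals. It creates the singular potential $N/t$, but on the set $\{U\geq1\}$ this potential is at most $(N/T)|u|^{1/N}$, a function which can be included in $\nu$. Finally, \eqref{key} is an ordinary differential inequality in $k$, and it forces $U$ to be bounded.

The last step is the lemma of Hartman and Stampacchia \cite{HS}; see also \cite[Chapter II, Lemma 5.1]{LU}. For elliptic Dirichlet problems it has been combined with a measure built from the data and from a power of the solution by Byun, Palagachev, and Shin \cite{BPS} and by Palagachev and Softova \cite{PS}. These are the closest predecessors of our argument. What we add is its space-time form, which disposes of the mixed norms and the boundary terms, and the treatment of the time weight. No result of \cite{LV} or \cite{Ni} is used.

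Section \ref{sec2} contains the notation, three lemmas, and the assumptions. Sections \ref{sec3} and \ref{sec4} treat the elliptic and the parabolic problem. Section \ref{sec5} compares our assumptions with those of \cite{LV} and gives the two counterexamples.

\section{Preliminaries and intermediate results}\label{sec2}

\subsection{Function spaces and notation}\label{sub21}

All functions are real. Throughout, $\Omega$ is a bounded domain with a bounded linear extension operator $H^1(\Omega)\to H^1(\R^N)$. The measure $\mu$ is a finite Borel measure on $\Gamma$ with $\mu(B(x,\delta))\leq M_0\delta^d$ for $x\in\Gamma$ and small $\delta$; after enlarging $M_0$, this holds for all balls. The norms of $L^p(\Omega)$ and $L^p_\mu(\Gamma)$ are $\|\cdot\|_{p,\Omega}$ and $\|\cdot\|_{p,\Gamma}$, and $p'$ is the conjugate exponent of $p$. For $k>0$ we put
\[
v_k:=(v-k)^+ .
\]
The constants $c,C>0$ may depend on $\Omega$, $\mu$, $T$, the exponents, and the operators, but not on the data, the solution, or the level $k$.

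The domain $D(\Lambda)$ of the Wentzell form is a Hilbert space continuously included in $L^2_\mu(\Gamma)$. We use the Hilbert space
\[
V:=\{v\in H^1(\Omega)\mid v|_\Gamma\in D(\Lambda)\},\qquad \|v\|_V^2:=\|v\|^2_{H^1(\Omega)}+\|v|_\Gamma\|^2_{D(\Lambda)},
\]
denoted by $\mathcal{W}_2(\Omega;\Gamma)$ in \cite{LV}. For Neumann and Robin conditions we take $\Lambda=0$ and $D(\Lambda)=L^2_\mu(\Gamma)$, so that $V=H^1(\Omega)$. An element of $V$ is regarded as a function on $\overline\Omega$, equal to its trace on $\Gamma$. The parabolic energy space is $Y:=L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;V)$, with
\[
\|v\|_Y^2:=\esssup_{0<t<T}\|v(t)\|_{2,\Omega}^2+\int_0^T\|v(t)\|_V^2\,dt .
\]
Every measure on $Q:=(0,T)\times\overline\Omega$ considered below has a density with respect to $(dx+d\mu)\,dt$, and $\|\cdot\|_{\infty,Q}$ is the essential supremum for the latter measure.

\subsection{Embedding results}\label{sub22}

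We quote the following standard facts.

\begin{theorem}[see \cite{Ad,Bi,HKT}]\label{known}
\leavevmode
\begin{enumerate}
\item[(a)] $|B(x,\delta)\cap\Omega|\geq c\,\delta^N$ for all $x\in\overline\Omega$ and $0<\delta\leq1$.
\item[(b)] The restriction to $\Gamma$ of functions in $C_c^\infty(\R^N)$ extends to a bounded trace map $H^1(\Omega)\to L^2_\mu(\Gamma)$, which commutes with the truncations $v\mapsto v_k$.
\item[(c)] If $N\geq3$, then $\|v\|_{2^*_N,\Omega}+\|v\|_{2^*_d,\Gamma}\leq C\|v\|_{H^1(\Omega)}$, where $2^*_N:=\frac{2N}{N-2}$ and $2^*_d:=\frac{2d}{N-2}$.
\end{enumerate}
\end{theorem}

In the next two lemmas, $m$ is either Lebesgue measure on $\Omega$, with $n:=N$, or the measure $\mu$, with $n:=d$. The first lemma is classical on $\R^N$ (see \cite[Section 1.4]{Ma}). We include a proof for extension domains.

\begin{lemma}\label{mult}
Let $s\in[2,\infty)$ be such that $a:=N/2-n/s<1$. Then
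\[
\|v\|_{L^s(m)}\leq C\|v\|_{H^1(\Omega)}^{a}\|v\|_{2,\Omega}^{1-a}\qquad\text{for all }v\in H^1(\Omega).
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^N)$, $0<\delta\leq1$, $\delta_j:=2^{-j}\delta$, and $G:=|\nabla\varphi|+\delta^{-1}|\varphi|\chi_\Omega$. Given $x\in\overline\Omega$, put $S:=B(x,\delta)\cap\Omega$. By \cite[Lemma 7.16]{GT}, $\varphi(x)$ differs from the mean of $\varphi$ over $S$ by at most $C\delta^N|S|^{-1}\int_{B(x,\delta)}|x-y|^{1-N}|\nabla\varphi|\,dy$. Hence Theorem \ref{known}(a) and the Cauchy--Schwarz inequality on dyadic annuli give
\[
|\varphi(x)|\leq C\int_{B(x,\delta)}\frac{G(y)\,dy}{|x-y|^{N-1}}\leq C\sum_{j\geq0}\delta_j^{1-N/2}G_j(x),\qquad G_j(x):=\|G\|_{L^2(B(x,\delta_j))}.
\]
By Fubini's theorem,
\[
\int G_j^s\,dm\leq\|G\|_{2}^{s-2}\int_{\R^N} G(y)^2\,m(B(y,\delta_j))\,dy\leq C\delta_j^n\|G\|_2^s .
\]
Summing the geometric series, we get $\|\varphi\|_{L^s(m)}\leq C\delta^{1-a}\|G\|_2$. Now let $\varphi$ tend in $H^1(\R^N)$ to the extension of $v\neq0$, and take $\delta=\|v\|_{2,\Omega}/\|v\|_{H^1(\Omega)}$.
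\end{proof}

\begin{definition}
A finite measure $\nu$ on $Q$ is \textbf{subcritical} if there are $r>2$ and $C$ such that $\nu(Q)\leq C$ and $\|v\|_{L^r(\nu)}\leq C\|v\|_Y$ for all $v\in Y$.
\end{definition}

H\"older's inequality allows us to lower $r$. Therefore a finite sum of subcritical measures is subcritical, with constants controlled by those of the summands.

\begin{lemma}\label{sub}
Let $\kappa,p\in(1,\infty]$ satisfy $2/\kappa+n/p<n+2-N$, and let $\|F\|_{L^\kappa(0,T;L^p(m))}\leq1$. Then $|F|\,dm\,dt$ is subcritical, with $r$ and $C$ independent of $F$.
\end{lemma}

\begin{proof}
The total mass is bounded by H\"older's inequality. Put $a:=N/2-n/(rp')$. At $r=2$ the hypothesis says that $ar\kappa'<2$. Fix $r>2$ for which this is still true; then $a<1$. By Lemma \ref{mult} and H\"older's inequality,
\begin{equation}\label{holder}
\begin{split}
\int_0^T\!\!\int|F||v|^r\,dm\,dt&\leq\int_0^T\|F\|_{L^p(m)}\|v\|^r_{L^{rp'}(m)}\,dt\\
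&\leq C\|v\|_Y^{(1-a)r}\int_0^T\|F\|_{L^p(m)}\|v\|_V^{ar}\,dt\leq C\|v\|_Y^r .
\end{split}
\end{equation}
This is the required embedding.
\end{proof}

\subsection{An analytical lemma}\label{sub23}

The following form of the Hartman--Stampacchia argument \cite{HS} takes the place of all iteration schemes.

\begin{lemma}\label{ode}
Let $\nu$ be a finite measure, $r>2$, and $B>0$. Suppose that $\|U\|_{L^2(\nu)}\leq B$ and
\[
\|U_k\|_{L^r(\nu)}\leq B\,\|U\chi_{\{U\geq k\}}\|_{L^2(\nu)}\qquad\text{for all }k\geq1 .
\]
Then $U$ is bounded above $\nu$-a.e.\ by a constant depending only on $r$ and $B$.
\end{lemma}

\begin{proof}
For $k\geq1$ put $\omega(k):=\nu\{U\geq k\}\leq B^2/k^2$ and $y(k):=\int U_k\,d\nu=\int_k^\infty\omega\leq B^2$. With $\gamma:=1/2-1/r$, the hypothesis and H\"older's inequality give
\[
\|U_k\|_{L^r(\nu)}\leq B\omega^{\gamma}\|U_k\|_{L^r(\nu)}+Bk\omega^{1/2}<\infty .
\]
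There is $k_0=k_0(r,B)\geq1$ such that $B\omega^\gamma\leq1/2$ for $k\geq k_0$. For these $k$,
\[
y\leq\omega^{1-1/r}\|U_k\|_{L^r(\nu)}\leq2Bk\,\omega^{1+\gamma}.
\]
Let $\varepsilon:=\gamma/(1+\gamma)$. Since $y'=-\omega$ a.e., we obtain $(y^\varepsilon)'\leq-\varepsilon(2Bk)^{\varepsilon-1}$ as long as $y>0$. Thus $k\geq k_0$ and $y(k)>0$ imply $(2B)^{\varepsilon-1}(k^\varepsilon-k_0^\varepsilon)\leq B^{2\varepsilon}$, which bounds $k$.
\end{proof}

\subsection{Main assumptions}\label{sub24}

The form associated with $\mathcal{A}$ and $\mathcal{B}$ is, for $u,v\in V$,
\[
\E(u,v):=\int_\Omega\big((\alpha\nabla u+\hat au)\cdot\nabla v+v\,\check a\cdot\nabla u+\lambda uv\big)\,dx+\int_\Gamma\beta uv\,d\mu+\Lambda(u,v)+K(u,v).
\]
Here $\Lambda$ is the form of $\mathcal{L}_\mu$, and $K$ is the sum of the forms of $\mathcal{J}_\Omega$ and $\Theta_\Gamma$. The following assumptions are in force in sections \ref{sec3} and \ref{sec4}.

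\begin{assumption}\label{As1}
The matrix $\alpha$ is bounded and measurable, with $\alpha\xi\cdot\xi\geq c_0|\xi|^2$ for some $c_0>0$. Moreover $|\hat a|\in L^{r_1}(\Omega)$, $|\check a|\in L^{r_2}(\Omega)$, $\lambda\in L^{r_3}(\Omega)$, and $\beta\in L^s_\mu(\Gamma)$, where $r_1,r_2>N$, $r_3>N/2$, and $s>d/r_d$. The bilinear form $K$ is continuous on $V$, with $K(v,v)\geq0$. The bilinear form $\Lambda$ is continuous on $D(\Lambda)$, and there are $c_1>0$ and $\gamma_0\geq0$ with
\[
\Lambda(v,v)\geq c_1\|v\|^2_{D(\Lambda)}-\gamma_0\|v\|^2_{2,\Gamma}.
\]
\end{assumption}

\begin{assumption}\label{As2}
For all $u\in V$ and $k>0$ we have $u_k\in V$, $K(u,u_k)\geq0$, and
\begin{equation}\label{T}
\Lambda(u,u_k)\geq-\int_{\{u\geq k\}}\rho\,u^2\,d\mu .
\end{equation}
Here $0\leq\rho\in L^\theta_\mu(\Gamma)$ is fixed, and $\theta\in(1,\infty]$ is such that the trace map $V\to L^b_\mu(\Gamma)$ is bounded for some $b>2\theta'$.
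\end{assumption}

By Lemma \ref{mult}, every $\theta>d/r_d$ has the last property.

\section{The elliptic problem}\label{sec3}

\subsection{The variational setting}\label{sub31}

We collect all lower-order coefficients in the measure on $\overline\Omega$ given by
\[
d\nu_0:=h\,dx+(1+\gamma_0+|\beta|+2\rho)\,d\mu,\qquad h:=1+\frac{(|\hat a|+|\check a|)^2}{2c_0}+|\lambda| .
\]

\begin{prop}\label{form}
The measure $d\nu_0\,dt$ is subcritical, the form $\E$ is continuous on $V$, and for all $u\in V$ and $k>0$,
\begin{align}
\E(u,u_k)&\geq c\|u_k\|_V^2-\int_{\{u\geq k\}}u^2\,d\nu_0,\label{trunc}\\
\E(u,u)&\geq c\|u\|_V^2-C\|u\|^2_{2,\Omega}.\label{garding}
\end{align}
\end{prop}

\begin{proof}
Lemma \ref{sub} with $\kappa=\infty$ covers every summand of $d\nu_0\,dt$ except the one containing $\rho$. For that one, fix $b_0\in(2\theta',b)$. Interpolating between $L^2_\mu(\Gamma)$ and $L^b_\mu(\Gamma)$, and using Lemma \ref{mult} with $s=2$, we get $\|v\|_{b_0,\Gamma}\leq C\|v\|_V^a\|v\|_{2,\Omega}^{1-a}$ for some $a\in(0,1)$. Choose $r>2$ with $r\theta'\leq b_0$ and $ar\leq2$. Then \eqref{holder} applies with $F=\rho$ and $p=\theta$.

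Applying subcriticality to $\chi_{(0,\tau)}(t)v$, with $v\in V$ and $0<\tau\leq T$, gives
\begin{equation}\label{small}
\|v\|^2_{L^r(\nu_0)}\leq C\tau^{1-2/r}\|v\|_V^2+C\tau^{-2/r}\|v\|_{2,\Omega}^2 .
\end{equation}
In particular $V\to L^2(\nu_0)$ is bounded, so $\E$ is continuous by the Cauchy--Schwarz inequality.

Let $w:=u_k$. The function $\tilde u:=u-w/2$ satisfies $\tilde u_k=w/2$, $\tilde u\leq u$, and $\{\tilde u\geq k\}=\{u\geq k\}$. Thus \eqref{T} for $\tilde u$ yields
\[
\Lambda(u,w)\geq\frac12\Lambda(w,w)-2\int_{\{u\geq k\}}\rho u^2\,d\mu\geq\frac{c_1}{2}\|w\|^2_{D(\Lambda)}-\int_{\{u\geq k\}}(\gamma_0+2\rho)u^2\,d\mu .
\]
The integrand over $\Omega$ in $\E(u,w)$ vanishes a.e.\ outside $\{u>k\}$. On that set $\nabla u=\nabla w$ and $|w|\leq|u|$, so the integrand is at least
\[
c_0|\nabla w|^2-(|\hat a|+|\check a|)|u||\nabla w|-|\lambda|u^2\geq\frac{c_0}{2}|\nabla w|^2+w^2-hu^2 .
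\]
Since $\beta uw\geq-|\beta|u^2\chi_{\{u\geq k\}}$ and $K(u,w)\geq0$, this proves \eqref{trunc}. The same pointwise bound with $w=u$, together with Assumption \ref{As1}, gives $\E(u,u)\geq c\|u\|_V^2-\int u^2\,d\nu_0$. Then \eqref{garding} follows from \eqref{small} with $\tau$ small.
\end{proof}

\begin{definition}
A function $u\in V$ is a \textbf{weak solution} of \eqref{EP} if
\[
\E(u,v)=\int_\Omega fv\,dx+\int_\Gamma gv\,d\mu\qquad\text{for all }v\in V .
\]
\end{definition}

\subsection{A priori estimates for weak solutions}\label{sub32}

\begin{theorem}\label{thmE}
Let $f\in L^p(\Omega)$ and $g\in L^q_\mu(\Gamma)$, where $p\geq(2^*_N)'$ and $q\geq(2^*_d)'$ if $N\geq3$, and $p,q>1$ if $N=2$. Let $u$ be a weak solution of \eqref{EP}, and put
\[
\sigma_0:=\max\left\{\frac Np-2,\ \frac dq-r_d\right\},\qquad R:=\|f\|_{p,\Omega}+\|g\|_{q,\Gamma}+\|u\|_{2,\Omega}.
\]
\begin{enumerate}
\item[(a)] If $\sigma_0<0$, as is always the case for $N=2$, then $\|u\|_{\infty,\Omega}+\|u\|_{\infty,\Gamma}\leq CR$.
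\item[(b)] If $N\geq3$, $0<\sigma\leq d$, and $\sigma\geq\sigma_0$, then $\|u\|_{N/\sigma,\Omega}+\|u\|_{d/\sigma,\Gamma}\leq CR$.
\end{enumerate}
If $\E$ is coercive, the term $\|u\|_{2,\Omega}$ can be omitted from $R$.
\end{theorem}

\begin{proof}
By Theorem \ref{known}(c), or by Lemma \ref{mult} if $N=2$, the data define an element of $V'$ of norm at most $C(\|f\|_{p,\Omega}+\|g\|_{q,\Gamma})$. In the coercive case this also bounds $\|u\|_V$, which explains the last assertion. By homogeneity we assume $R\leq1$, and then $\|u\|_V\leq C$ by \eqref{garding}. Since $-u$ is a solution with data $-f,-g$, it suffices to estimate $u^+$. Put $d\nu_1:=|f|\,dx+|g|\,d\mu$. Testing with $u_k$ and using \eqref{trunc}, we find
\begin{equation}\label{level}
c\|u_k\|_V^2\leq\int_{\{u\geq k\}}u^2\,d\nu_0+\int u_k\,d\nu_1\qquad\text{for all }k>0 .
\end{equation}

(a) Let $\nu:=\nu_0+\nu_1$. By Lemma \ref{sub} and Proposition \ref{form} (with $T=1$), the measure $d\nu\,dt$ is subcritical. Hence $\|v\|_{L^r(\nu)}\leq C\|v\|_V$ for some $r>2$, and $\|u\|_{L^2(\nu)}\leq C$. For $k\geq1$ the right side of \eqref{level} is at most $\int_{\{u\geq k\}}u^2\,d\nu$. Lemma \ref{ode} gives $u\leq C$ a.e.\ for $\nu$, and $d\nu\geq dx+d\mu$.

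(b) If $\sigma\geq(N-2)/2$, Theorem \ref{known}(c) is enough. Otherwise $\ell:=(N-2)/\sigma>2$, and we integrate \eqref{level} over the levels. Given $M>0$, put $z:=\min\{u^+,M\}$ and $v:=u^+z^{\ell/2-1}\leq(u^+)^{\ell/2}$. Pointwise on $\overline\Omega$,
\[
cv^2\leq\int_0^Mu_k^2\,k^{\ell-3}\,dk\leq\int_0^Mu^2\chi_{\{u\geq k\}}\,k^{\ell-3}\,dk=\frac{v^2}{\ell-2},
\]
where the first inequality comes from the levels $k<z/2$. Also
\[
\int_0^Mu_k\,k^{\ell-3}\,dk\leq\frac{u^+z^{\ell-2}}{\ell-2}\leq\frac{v^{2-2/\ell}}{\ell-2}.
\]
Let $X$ be the largest of the norms of $v$ in $L^{2^*_N}(\Omega)$, $L^{2^*_d}_\mu(\Gamma)$, and $L^r(\nu_0)$, with $r$ as in \eqref{small}. It is finite because $v\leq M^{\ell/2-1}|u|$. Minkowski's integral inequality, applied to $v^2$, and \eqref{level} give
\[
X^2\leq C\int_0^M\|u_k\|_V^2\,k^{\ell-3}\,dk\leq C\int v^2\,d\nu_0+C\int v^{2-2/\ell}\,d\nu_1 .
\]
The condition $\sigma\geq\sigma_0$ says exactly that $(2-2/\ell)p'\leq2^*_N$ and $(2-2/\ell)q'\leq2^*_d$. So the last integral is at most $CX^{2-2/\ell}$. As in the argument of Brezis and Kato \cite{BK}, we split the other integral at a level $L$. Since $\nu_0\{u>L\}\leq C/L^2$,
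\[
\int v^2\,d\nu_0\leq L^\ell\,\nu_0(\overline\Omega)+(C/L^2)^{1-2/r}X^2 .
\]
Fixing $L$ large, we obtain $X^2\leq C+CX^{2-2/\ell}$. Thus $X\leq C$ independently of $M$. As $M\to\infty$, $v$ increases to $(u^+)^{\ell/2}$, and (b) follows.
\end{proof}

\begin{remark}
Theorem \ref{thmE} contains the five cases of \cite[Theorem 2]{LV}. The first and third are (b) with $\sigma=\sigma_0$, the fourth is (b) with $\sigma_0=0$, and the fifth is (a). The second is (b) with $\sigma=d/p-r_d>0$. This value is admissible for $p\leq q$, because $\sigma-(N/p-2)=(N-d)/p'\geq0$. (The range of that case is misprinted in \cite{LV}; its proof assumes $p<q$.)
\end{remark}

\section{The parabolic problem}\label{sec4}

\subsection{Solvability}\label{sub41}

The space $V$ contains $C_c^\infty(\Omega)$, so $V\hookrightarrow L^2(\Omega)\hookrightarrow V'$ with dense inclusions. In particular $V$ is separable. Assume that \eqref{exp} holds, with $\kappa_1,\kappa_2\geq2$, and that the quantity $\mathfrak{D}$ in \eqref{data} is finite. By Lemma \ref{mult}, $V$ maps boundedly into $L^{2p'}(\Omega)$ and $L^{2q'}_\mu(\Gamma)$. Hence
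\[
\langle F(t),v\rangle:=\int_\Omega f(t)v\,dx+\int_\Gamma g(t)v\,d\mu
\]
defines an element $F\in L^2(0,T;V')$ of norm at most $C\mathfrak{D}$.

\begin{definition}
A function $u\in C([0,T];L^2(\Omega))\cap L^2(0,T;V)$ is a \textbf{weak solution} of \eqref{PP} if
\[
-\int_0^T\!\!\int_\Omega u\psi_t\,dx\,dt+\int_0^T\E(u,\psi)\,dt=\int_\Omega u_0\psi(0)\,dx+\int_0^T\langle F,\psi\rangle\,dt
\]
for all $\psi\in H^1(0,T;V)$ with $\psi(T)=0$.
\end{definition}

Equivalently, $u$ belongs to $W:=L^2(0,T;V)\cap H^1(0,T;V')\subseteq C([0,T];L^2(\Omega))$, $u(0)=u_0$, and $u'+\E(u,\cdot)=F$ in $V'$ for a.e.\ $t$. Since $\E$ is continuous and satisfies \eqref{garding}, the theorem of J.-L.~Lions \cite[Chapter XVIII, \S3]{DL} applies. It states that for every $u_0\in L^2(\Omega)$ and every $F\in L^2(0,T;V')$ there is exactly one such $u$, and that
\begin{equation}\label{lions}
\|u\|_Y\leq C\left(\|u_0\|_{2,\Omega}+\|F\|_{L^2(0,T;V')}\right).
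\end{equation}

A familiar convexity argument (cf.\ \cite{AL}) lets us test a weak solution directly with its truncations.

\begin{lemma}\label{chain}
Let $U\in W$ and $k>0$, with $U(0)\leq k$. Then $U_k\in Y$, and
\[
\frac12\|U_k(\tau)\|^2_{2,\Omega}\leq\int_0^\tau\langle U',U_k\rangle\,dt\qquad\text{for all }\tau\in(0,T].
\]
\end{lemma}

\begin{proof}
Inequality \eqref{trunc} and the continuity of $\E$ imply $\|v_k\|_V\leq C\|v\|_V$ on $V$. The function $U_k$ is continuous with values in $L^2(\Omega)$, so it is measurable with values in $V$ by Pettis's theorem. Thus $U_k\in Y$. By convexity,
\[
\frac12\|U_k(t)\|^2_{2,\Omega}-\frac12\|U_k(t-\delta)\|^2_{2,\Omega}\leq\langle U(t)-U(t-\delta),U_k(t)\rangle .
\]
Integrate over $(\delta,\tau)$, divide by $\delta$, and let $\delta\to0$. The difference quotients converge to $U'$ in $L^2(0,T;V')$, and $U_k(0)=0$.
\end{proof}

\subsection{Time-dependent a priori estimates}\label{sub42}

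We come to the main result.

\begin{theorem}\label{thmP}
Let $T>0$, and let $\kappa_1,\kappa_2\in[2,\infty]$ and $p,q\in(1,\infty]$ satisfy \eqref{exp}. Let $u$ be the weak solution of \eqref{PP} with $u_0\in L^2(\Omega)$, $f\in L^{\kappa_1}(0,T;L^p(\Omega))$, and $g\in L^{\kappa_2}(0,T;L^q_\mu(\Gamma))$.
\begin{enumerate}
\item[(a)] If $u_0\in L^\infty(\Omega)$, then $\|u\|_{\infty,Q}\leq C\left(\|u_0\|_{\infty,\Omega}+\mathfrak{D}\right)$.
\item[(b)] In general, $\|t^Nu\|_{\infty,Q}\leq C\left(\|u\|_{L^2(0,T;L^2(\Omega))}+\mathfrak{D}\right)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove both parts at once. By homogeneity, assume that the quantity in parentheses is at most $1$. Let $j:=0$ in case (a) and $j:=N$ in case (b), and put
\[
\eta(t):=(t/T)^j,\qquad U:=\eta u .
\]
Then $U\in W$, $|U(0)|\leq1$, and
\begin{equation}\label{eqU}
U'+\E(U,\cdot)=\eta F+\eta'u .
\end{equation}
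By \eqref{lions} applied to this equation, $\|U\|_Y\leq C$. In case (b), the inequality $U\geq1$ implies $T/t\leq|u|^{1/N}$. Hence in both cases
\begin{equation}\label{weight}
\eta'u=\frac jt\,U\leq\frac jT\,|u|^{1/N}\,U\qquad\text{on }\{U\geq1\}.
\end{equation}

Define the measure $\nu$ on $Q$ by
\[
d\nu:=d\nu_0\,dt+|f|\,dx\,dt+|g|\,d\mu\,dt+\frac jT\,|u|^{1/N}dx\,dt .
\]
The first summand is subcritical by Proposition \ref{form}, and the next two by Lemma \ref{sub} and \eqref{exp}. The last one is present only in case (b). There $|u|^{1/N}$ has norm at most $1$ in $L^{2N}(0,T;L^{2N}(\Omega))$, and Lemma \ref{sub} applies because $1/N+1/2<2$. So $\nu$ is subcritical, with $r>2$ and $C$ independent of $u$, $f$, and $g$. In particular $\|U\|_{L^2(\nu)}\leq C$.

Let $k\geq1$. The function $U_k$ vanishes outside $\{U\geq k\}$, and $U_k\leq U\leq U^2$ on that set. Test \eqref{eqU} with $U_k$. Lemma \ref{chain}, \eqref{trunc}, and \eqref{weight} give
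\[
\frac12\|U_k(\tau)\|^2_{2,\Omega}+c\int_0^\tau\|U_k\|_V^2\,dt\leq\int_{\{U\geq k\}}U^2\,d\nu\qquad\text{for all }\tau\in(0,T].
\]
Consequently
\[
\|U_k\|^2_{L^r(\nu)}\leq C\|U_k\|_Y^2\leq C\int_{\{U\geq k\}}U^2\,d\nu .
\]
By Lemma \ref{ode}, $U\leq C$ a.e.\ for $\nu$, and $d\nu\geq(dx+d\mu)\,dt$. The same argument applies to $-u$.
\end{proof}

\begin{remark}
The two estimates of \cite[Theorem 6]{LV} follow from (b) on $(T/2,T)$ and from (a) with $u_0=0$. Part (a) contains \cite[Theorem 7]{LV}. Combining (b) with \eqref{lions} gives
\[
\|t^Nu\|_{\infty,Q}\leq C\left(\|u_0\|_{2,\Omega}+\mathfrak{D}\right),
\]
which contains \cite[Theorem 8]{LV}.
\end{remark}

\section{Examples: the scope of the assumptions}\label{sec5}

\subsection{Comparison with the original hypotheses}\label{sub51}

Assumption \ref{As1} follows from the standing hypotheses of \cite{LV}, with one caveat. For $N=2$ the condition printed there is $r_1,r_2>1$. However, $\E$ need not be defined on $H^1(\Omega)$ unless $r_1,r_2>2$, and the proofs in \cite{LV} use $r_1,r_2>N$.

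We turn to Assumption \ref{As2}. Condition (A3) of \cite{LV} is $K(u,u_k)\geq0$. Condition (B4) says that $u_k\in V$ and
\[
\Lambda(u,u_k)\geq c_1^\star\Lambda(u_k,u_k)+c_2^\star\|u_k\|^2_{D(\Lambda)}-c_3^\star\int_{\{u>k\}}\rho_0\,(u_k^2+k^2)\,d\mu,
\]
with $c_i^\star\geq0$ and $\rho_0\in L^\theta_\mu(\Gamma)$. This implies \eqref{T} with $\rho=c_1^\star\gamma_0+c_3^\star|\rho_0|$. The parabolic conditions (A3)$'$ and (B4)$'$ give the same conclusions when applied to functions constant in time.

It remains to discuss $\theta$. In (B4) and (B4)$'$ the map $V\to L^{2\theta'}_\mu(\Gamma)$ is only required to be compact. The proofs of the $L^\infty$-estimates in \cite{LV} use $2\theta'<2d/(N-2)$, that is, $\theta>d/r_d$, and in that case Assumption \ref{As2} holds. Assumption \ref{As2} is in fact weaker: if $\Gamma$ is Lipschitz, $N\geq3$, $\mu$ is surface measure, and $D(\Lambda)=H^1(\Gamma)$, the Sobolev inequality on $\Gamma$ allows every $\theta>(N-1)/2$.

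For the elliptic theorem the value of $\theta$ plays no role, because \cite[Theorem 2]{LV} also assumes conditions (B1) and (B2). Put $\psi_j(x):=\min\{x^+,(x^+)^j\}$. Those conditions, taken with $m=1$ and $k=j+1$ in the notation of \cite{LV}, imply the hypothesis of the next result. Hence Theorem \ref{thmE} applies with (B4) exactly as printed. The proof is the usual resolvent argument for Beurling--Deny criteria (cf.\ \cite[Chapter 2]{Ou}).

\begin{prop}
Let Assumption \ref{As1} hold, and let $V$ be stable under the truncations $v\mapsto v_k$. Suppose that there is a constant $\gamma$ such that, for all $v\in V$ and $j\geq1$,
\[
\psi_j(v)\in V\qquad\text{and}\qquad\Lambda(v,\psi_j(v))+\gamma\int_\Gamma v\,\psi_j(v)\,d\mu\geq0 .
\]
Then \eqref{T} holds with a constant function $\rho$.
\end{prop}

\begin{proof}
We may assume $\gamma\geq\gamma_0$ and, by scaling, $k=1$. For $\varepsilon>0$ the form
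\[
\mathfrak{b}(v,\varphi):=\Lambda(v,\varphi)+\gamma\int_\Gamma v\varphi\,d\mu+\varepsilon(v,\varphi)_{H^1(\Omega)}
\]
is coercive on $V$, and $\mathfrak{b}(v,\psi_j(v))\geq0$. Given $u\in V$, put $w:=(u-1)^+$ and $z:=u-w\leq1$. Let $(\cdot,\cdot)$ be the inner product of $L^2(dx+d\mu)$. By the Lax--Milgram theorem, for each integer $i\geq1$ there is $z^{(i)}\in V$ with
\[
\mathfrak{b}(z^{(i)},\varphi)=i\,(z-z^{(i)},\varphi)\qquad\text{for all }\varphi\in V .
\]
The choice $\varphi=\psi_j(z^{(i)})$ gives $(z^{(i)}-1,\psi_j(z^{(i)}))\leq0$. Letting $j\to\infty$, we find $z^{(i)}\leq1$. Since $z=1$ where $w>0$, it follows that $\mathfrak{b}(z^{(i)},w)\geq0$.

The choice $\varphi=z^{(i)}-z$ shows that $z^{(i)}$ is bounded in $V$ and tends to $z$ in $L^2$, hence weakly in $V$. Therefore $\mathfrak{b}(u,w)=\mathfrak{b}(z,w)+\mathfrak{b}(w,w)\geq0$. Letting $\varepsilon\to0$ gives \eqref{T} with $\rho=\gamma$.
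\end{proof}

\subsection{Two unbounded solutions}\label{sub52}

In both examples $\Omega:=(0,1/10)^N$, $\mathcal{A}=-\Delta$, $K=0$, and $dS$ is the surface measure on $\Gamma$.

\begin{example}\label{ex1}
Let $N-2<d\leq N-1$, and let $\kappa_2,q\in[2,\infty)$ satisfy $2/\kappa_2+d/q\geq r_d$. The measure $d\mu:=|y|^{d+1-N}dS$ is upper $d$-Ahlfors, and $\mu(B(0,\delta))=c\delta^d$ for $\delta\leq1/10$. Consider the Neumann problem with $T=1/100$, $u_0=0$, $f=0$, and
\[
g(T-\tau,y):=\frac{\tau^{-r_d/2}}{|\log\tau|}\,\chi_{\{|y|^2<\tau\}} .
\]
Then $\|g(T-\tau)\|_{q,\Gamma}\leq C\tau^{-1/\kappa_2}|\log\tau|^{-1}$, so $g\in L^{\kappa_2}(0,T;L^q_\mu(\Gamma))$. By the method of images, the Neumann heat kernel of the cube is at least the Gaussian kernel. Duhamel's formula gives, for a.e.\ $x\in\Omega$ with $|x|^2<T$,
\[
u(T,x)\geq\int_0^T\!\!\int_\Gamma\frac{e^{-|x-y|^2/(4\tau)}}{(4\pi\tau)^{N/2}}\,g(T-\tau,y)\,d\mu(y)\,d\tau\geq c\int_{|x|^2}^T\frac{d\tau}{\tau|\log\tau|}.
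\]
Thus $u(T)$ is unbounded near $0$. As $u\in C([0,T];L^2(\Omega))$, it is unbounded on $(T/2,T)\times\Omega$.

So in this range of $d$ the second condition in \eqref{exp} is necessary. For instance, $N=3$, $d=3/2$, $\kappa_2=4$, and $q=12$ satisfy \eqref{printed} and admit an unbounded solution. The proof of \cite[Theorem 6]{LV} requires its exponent $\theta_2$ to be positive, and that is equivalent to the second condition in \eqref{exp}.
\end{example}

\begin{example}\label{ex2}
Let $N=3$, $d=3/2$, $L(x):=\log(1/|x|)$, and $d\mu:=(|x|L)^{-1/2}dS$. The trace map of $H^1(\Omega)$ is bounded into $L^3(|x|^{-1/2}dS)$ by Theorem \ref{known}(c), and it is compact into $L^3(dS)$. Since $L\to\infty$ at the origin, it is compact into $L^3_\mu(\Gamma)$. Hence $\theta=3$, for which $2\theta'=3$, meets the compactness requirement in (B4)$'$.

The function $u(x):=-\log(|x|+x_3)$ is harmonic in $\Omega$, with $u\geq L/2$ and $|\nabla u|\leq2/|x|$. It is therefore an unbounded element of $H^1(\Omega)$. Put $\rho_1:=(|x|L)^{1/2}u^{-1}\partial_{\mathbf n}u$ on $\Gamma$. Then
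\[
\int_\Gamma|\rho_1|^3\,d\mu\leq C\int_\Gamma\frac{dS}{|x|^2L^2}<\infty,\qquad
\int_\Omega\nabla u\cdot\nabla v\,dx=\int_\Gamma\rho_1uv\,d\mu\quad\text{for }v\in H^1(\Omega),
\]
the second relation being Green's formula. Let $D(\Lambda):=H^{1/2}(\Gamma)$, let $H$ denote harmonic extension, and set
\[
\Lambda(v,w):=\int_\Omega\nabla Hv\cdot\nabla Hw\,dx-\int_\Gamma(2\rho_1+\beta)vw\,d\mu .
\]
Here the Robin coefficient $\beta$ is the constant for which $\Lambda(1,1)=0$, as required in \cite{LV}. The form $\Lambda$ is continuous, and it is weakly coercive by the compactness just proved. For $w=v_k$ the first integral equals $\int_\Omega\nabla Hv\cdot\nabla(Hv)_k\,dx\geq0$, so (B4)$'$ holds with $\theta=3$ and $c_1^\star=c_2^\star=0$.

Finally, $\E(u,v)=0$ for all $v\in V$. Thus $u$ is an unbounded stationary solution of \eqref{PP} with $f=g=0$, and compactness alone does not suffice for \cite[Theorem 6]{LV}.
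\end{example}

\begin{thebibliography}{99}

\bibitem{Ad} D. R. Adams, \emph{Traces of potentials arising from translation invariant operators}, Ann. Scuola Norm. Sup. Pisa \textbf{25} (1971), 203--217.

\bibitem{AL} H. W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem{Bi} M. Biegert, \emph{On traces of Sobolev functions on the boundary of extension domains}, Proc. Amer. Math. Soc. \textbf{137} (2009), 4169--4176.

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. \textbf{58} (1979), 137--151.

\bibitem{BPS} S.-S. Byun, D. K. Palagachev, and P. Shin, \emph{Global H\"older continuity of solutions to quasilinear equations with Morrey data}, arXiv:1501.06192.

\bibitem{Da} D. Daners, \emph{Robin boundary value problems on arbitrary domains}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4207--4236.

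\bibitem{DL} R. Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol. 5, Springer, 1992.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HKT} P. Haj\l asz, P. Koskela, and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. \textbf{254} (2008), 1217--1234.

\bibitem{HS} P. Hartman and G. Stampacchia, \emph{On some non-linear elliptic differential-functional equations}, Acta Math. \textbf{115} (1966), 271--310.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

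\bibitem{LV} M. R. Lancia and A. V\'elez-Santiago, \emph{A priori estimates for general elliptic and parabolic boundary value problems over irregular domains}, Potential Anal., to appear; arXiv:2602.07485.

\bibitem{Ma} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{Ni} R. Nittka, \emph{Inhomogeneous parabolic Neumann problems}, Czechoslovak Math. J. \textbf{64} (2014), 703--742; arXiv:1108.6227.

\bibitem{Ou} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton Univ. Press, 2005.

\bibitem{PS} D. K. Palagachev and L. G. Softova, \emph{Boundedness of solutions to a class of coercive systems with Morrey data}, arXiv:1807.08283.

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier \textbf{15} (1965), 189--258.

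\end{thebibliography}

\end{document}
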